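\documentclass[11pt]{article}

\usepackage[numbers]{natbib}
\usepackage{amssymb, amsmath, amsthm, url}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]

\begin{document}

\begin{center}
{\bf\Large A Short Proof of Stationarity\\[0.5ex] for the Functional ARCH Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract}\\[1ex]
The functional ARCH model describes the volatility of daily return curves. H\"ormann, Horv\'ath and Reeder gave a moment condition under which it has a unique strictly stationary solution, and showed that this solution is a weakly dependent function of the innovations. We obtain these results from a single pathwise inequality, which is proved by summing two geometric series. The argument uses no limit theorem and no theory of iterated random functions. It is the same for all moment orders, and the same for square integrable and for continuous curves.
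\end{small}

\setlength{\parskip}{1.5ex plus0.5ex minus 0.5ex}

\section{Introduction}\label{s:intro}

High frequency price records are often cut into one curve per trading day, and large fluctuations of one curve tend to be followed by large fluctuations of the next. For scalar returns this effect is captured by the ARCH model of Engle~\cite{engle}. H\"ormann, Horv\'ath and Reeder~\cite{hhr} developed a version for curves. Their basic theorem states that the model has a unique strictly stationary solution whenever a certain random norm has a moment, of some order $\alpha>0$, which is less than one. It had been announced in H\"ormann and Kokoszka~\cite[Proposition~2.3]{hk}. The proof in \cite{hhr} checks the hypotheses of a theorem of Wu and Shao~\cite{ws} on iterated random functions, and that theorem supplies the convergence argument. For extensions to functional GARCH models of higher order we refer to Cerovecki et al.~\cite{cfhz} and K\"uhnert~\cite{kuehnert}, and for recent work on general random iterations to Figliaggi et al.~\cite{fmp}.

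The most direct earlier proof that we know is due to Aue, Horv\'ath and Pellatt~\cite{ahp}, who treat the functional GARCH(1,1) model. They write the solution as a series of random operator products, as is classical in finite dimensions (cf.\ Brandt~\cite{brandt}, Nelson~\cite{nelson} and Bougerol and Picard~\cite{bp}). To recover the results of \cite{hhr}, they pass to a logarithmic condition by Jensen's inequality and apply the strong law of large numbers, which gives convergence and, with a tightness argument, uniqueness. The strong law gives no control of moments. Moments and weak dependence therefore need a second analysis of the series, by Minkowski's inequality if $\alpha\geq1$ and by subadditivity if $\alpha\leq1$.

In this paper we keep the series and replace both analyses by one observation. All operator products are bounded by a deterministic geometric sequence times a single random variable $W$, and $EW^\alpha<\infty$ because a supremum is at most a sum. The series can then be summed path by path, before any expectation is taken. This yields inequality \eqref{e:main} below, from which the moment bound, uniqueness and weak dependence each follow by one substitution. The passage to logarithms, the law of large numbers, Minkowski's inequality and the distinction between small and large $\alpha$ all disappear.

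The ingredients have a history. Besides the series, we take from \cite{ahp} the use of tightness for uniqueness. Random multiples of geometric sequences appear in Diaconis and Freedman~\cite{df} and in the random norms of Arnold~\cite{arnold}. Perpetuities have also been bounded through the maximum of a random walk, see e.g.\ Chen et al.~\cite{crz}. Our contribution is only the shorter proof, which uses no result from these works.

Section~\ref{s:model} contains the model and the statements, which cover Theorems~2.1--2.3 of \cite{hhr} (numbered as in the arXiv version). The proofs are in Section~\ref{s:proofs}. Estimation is not considered.

We use the following notation. The space $F$ is either $\mathcal{H}=L^2([0,1])$ or $\mathcal{C}[0,1]$, with its usual norm $\|\cdot\|$, and $F^+$ is the closed cone of non-negative functions in $F$. The (essential) supremum norm is $\|\cdot\|_\infty$. Products and square roots of functions are pointwise, and integrals extend over $[0,1]$. An empty product is $1$, or the identity operator.

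\section{The functional ARCH model}\label{s:model}

Let $\{\varepsilon_k,\,k\in\mathbb{Z}\}$ be i.i.d.\ random functions in $F$, let $\delta\in F^+$, and let
$$
\beta(x)(t)=\int\beta(t,s)x(s)ds
$$
be a bounded operator on $F$ with a non-negative kernel.

\begin{Definition}\label{d:arch}
A sequence $\{(y_k,\sigma_k^2),\,k\in\mathbb{Z}\}$ is a solution in $F$ of the functional ARCH(1) equations if $\sigma_k^2$ is a random element of $F^+$ and, with $\sigma_k\geq0$, almost surely
\begin{equation}\label{e:arch}
y_k=\varepsilon_k\sigma_k,\qquad \sigma_k^2=\delta+\beta(y_{k-1}^2).
\end{equation}
\end{Definition}

As in the proof in \cite{hhr}, it is $\sigma_k^2$ that is required to lie in $F$. Then $y_k\in F$ too if $F=\mathcal{C}[0,1]$, or if $F=\mathcal{H}$ and $\int\varepsilon_0^4(t)dt<\infty$ a.s. Some such proviso is needed in $\mathcal{H}$: the choice $\beta=0$ and $\delta(t)=|\varepsilon_k(t)|=t^{-1/3}$ gives $y_k^2(t)=1/t$. The two theorems below do not assume it.

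The condition for stationarity involves the i.i.d.\ random variables
$$
K_k=\begin{cases}
\Big(\int\!\!\int\beta^2(t,s)\varepsilon_k^4(s)\,ds\,dt\Big)^{1/2}&\text{if }F=\mathcal{H},\\[1.5ex]
\sup_{0\leq t\leq1}\int\beta(t,s)\varepsilon_k^2(s)\,ds&\text{if }F=\mathcal{C}[0,1],
\end{cases}
$$
which are called $K(\varepsilon_k^2)$ and $H(\varepsilon_k^2)$ in \cite{hhr}.

\begin{Theorem}\label{th:exist}
Suppose that $\rho=EK_0^\alpha<1$ for some $\alpha>0$. Then \eqref{e:arch} has a strictly stationary solution in $F$, and any two such solutions agree almost surely. There is a measurable $g:F^{\mathbb{N}}\to F$ with
\begin{equation}\label{e:shift}
\sigma_k^2=g(\varepsilon_{k-1},\varepsilon_{k-2},\ldots),
\end{equation}
and $E\|\sigma_0^2\|^\alpha<\infty$.
\end{Theorem}

Uniqueness holds among all strictly stationary solutions. A competing solution need not have any moments, and it may depend on future innovations.

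The second theorem says that the remote past has a geometrically small effect. Let $\{\varepsilon_k'\}$ be an independent copy of $\{\varepsilon_k\}$ and put
$$
\sigma_{km}^2=g(\varepsilon_{k-1},\ldots,\varepsilon_{k-m},\varepsilon_{k-m-1}',\varepsilon_{k-m-2}',\ldots).
$$

\begin{Theorem}\label{th:weak}
Under the condition of Theorem~\ref{th:exist}, for every $r\in(\rho,1)$ there is a $c<\infty$ such that
$$
E\|\sigma_k^2-\sigma_{km}^2\|^\alpha\leq cr^m,\qquad k\in\mathbb{Z},\ m\geq1.
$$
\end{Theorem}

The corresponding properties of the returns (Propositions~2.1, 2.2, 2.4 and~2.5 of \cite{hhr}) follow at once. We write $y_{km}=\varepsilon_k\sigma_{km}$.

\begin{Proposition}\label{p:returns}
Suppose in addition that $E\|\varepsilon_0\|_\infty^p<\infty$ for some $0<p\leq2\alpha$. Then $E\|y_0\|^p<\infty$, and $E\|y_k-y_{km}\|^p\leq c\gamma^m$ for some $c<\infty$ and $0<\gamma<1$.
\end{Proposition}

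\section{Proofs}\label{s:proofs}

With $A_kx=\beta(\varepsilon_k^2x)$, the equations \eqref{e:arch} reduce to
\begin{equation}\label{e:rec}
\sigma_k^2=\delta+A_{k-1}\sigma_{k-1}^2.
\end{equation}
Almost surely $K_k<\infty$, the operator $A_k$ maps $F^+$ into itself, and
\begin{equation}\label{e:norm}
\|A_kx\|\leq K_k\|x\|\qquad\text{for all }x\in F.
\end{equation}
In $\mathcal{H}$ this is the Cauchy--Schwarz inequality in $s$, and in $\mathcal{C}[0,1]$ it follows from $|x(s)|\leq\|x\|$. Also, $K_k$ and $A_kx$ are Borel functions of $(\varepsilon_k,x)$.\footnote{In $\mathcal{C}[0,1]$ both are continuous. In $\mathcal{H}$, Fatou's lemma shows that $K_k$ is lower semicontinuous in $\varepsilon_k$. On $\{K_k<\infty\}$, Cauchy--Schwarz and dominated convergence show that $A_kx$ is the limit, as $j\to\infty$, of the continuous functions $\beta(\min(\varepsilon_k^2,j)x)$ of $(\varepsilon_k,x)$. On the null set $\{K_k=\infty\}$ we put $A_k=0$.} From here on the choice of $F$ plays no role.

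Let $P_{k,n}=A_{k-1}\cdots A_{k-n}$. If \eqref{e:rec} is started from $x$ at time $k-m$, its value at time $k$ is
$$
S_{k,m}(x)=\sum_{n=0}^{m-1}P_{k,n}\delta+P_{k,m}x.
$$
Fix $r\in(\rho,1)$ and set
$$
q=r^{1/\alpha},\qquad d=\frac{\|\delta\|}{1-q},\qquad
W_k=\sup_{n\geq0}\,q^{-n}K_{k-1}\cdots K_{k-n}\geq1.
$$

\begin{Lemma}\label{l:main}
We have $EW_k^\alpha\leq r/(r-\rho)$. With probability one, the series $\sigma_k^2:=\sum_{n\geq0}P_{k,n}\delta$ converges in $F$, and simultaneously for all $k\in\mathbb{Z}$, $m\geq0$ and $x\in F$,
\begin{equation}\label{e:main}
\|S_{k,m}(x)-\sigma_k^2\|\leq q^mW_k\,(\|x\|+d).
\end{equation}
\end{Lemma}

\begin{proof}
Bounding the supremum by the sum and using independence, we get
$$
EW_k^\alpha\leq\sum_{n\geq0}r^{-n}E(K_{k-1}\cdots K_{k-n})^\alpha=\sum_{n\geq0}(\rho/r)^n=\frac{r}{r-\rho}.
$$
Thus almost surely all $W_k$ are finite. By \eqref{e:norm}, $\|P_{k,n}x\|\leq q^nW_k\|x\|$. Hence the series converges absolutely, and $S_{k,m}(x)-\sigma_k^2=P_{k,m}x-\sum_{n\geq m}P_{k,n}\delta$ has norm at most $q^mW_k\|x\|+q^mW_kd$.
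\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
The series $\sigma_k^2$ lies in $F^+$. It solves \eqref{e:rec}, since $P_{k,n+1}=A_{k-1}P_{k-1,n}$ and $A_{k-1}$ is continuous. Its partial sums are fixed Borel functions of $(\varepsilon_{k-1},\varepsilon_{k-2},\ldots)$. So \eqref{e:shift} holds, with $g=0$ where the series diverges, and $\{(\varepsilon_k\sigma_k,\sigma_k^2)\}$ is a strictly stationary solution. Taking $m=0$ and $x=0$ in \eqref{e:main} gives
\begin{equation}\label{e:size}
\|\sigma_k^2\|\leq dW_k,
\end{equation}
and so $E\|\sigma_0^2\|^\alpha<\infty$.

If $\{X_k\}$ is any strictly stationary solution of \eqref{e:rec}, then $X_k=S_{k,m}(X_{k-m})$. Taking $x=X_{k-m}$ in \eqref{e:main} gives, for every $\eta>0$,
$$
P\big\{\|X_k-\sigma_k^2\|>\eta W_k\big\}\leq P\big\{\|X_0\|+d>\eta q^{-m}\big\}\to0\qquad(m\to\infty).
$$
The left side does not depend on $m$, so it is zero. As $\eta$ is arbitrary, $X_k=\sigma_k^2$ a.s.
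\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Let primes denote objects built from $\{\varepsilon_k'\}$. Splitting the series for $\sigma_{km}^2$ at $n=m$ shows that $\sigma_{km}^2=S_{k,m}(\sigma_{k-m}'^{\,2})$. Taking $x=\sigma_{k-m}'^{\,2}$ in \eqref{e:main}, and using \eqref{e:size} and $W_{k-m}'\geq1$, gives
\begin{equation}\label{e:couple}
\|\sigma_k^2-\sigma_{km}^2\|\leq2d\,q^m\,W_kW_{k-m}'.
\end{equation}
Since $W_k$ and $W_{k-m}'$ are independent and $q^\alpha=r$, the claim holds with $c=(2d)^\alpha r^2/(r-\rho)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:returns}]
For $u,v\in F^+$ we have $(\sqrt u-\sqrt v)^2\leq|u-v|$ pointwise, so $\|\sqrt u-\sqrt v\|^2\leq\|u-v\|$ in either space. Therefore \eqref{e:size} and \eqref{e:couple} imply
$$
\|y_k\|\leq\|\varepsilon_k\|_\infty(dW_k)^{1/2},\qquad
\|y_k-y_{km}\|\leq\|\varepsilon_k\|_\infty\big(2d\,q^mW_kW_{k-m}'\big)^{1/2}.
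$$
The variables $\varepsilon_k$, $W_k$ and $W_{k-m}'$ are independent, and $EW_k^{p/2}\leq EW_k^\alpha<\infty$. Both claims follow, with $\gamma=q^{p/2}$.
\end{proof}

We close by noting that existence and uniqueness used the moment condition only to ensure that $W_k<\infty$ a.s.\ for some $q<1$. They therefore persist under the weaker condition $E\log K_0<0$ of \cite{ahp}. It is only for this extension that the law of large numbers is needed: it shows that $W_k$ is finite when $\exp(E\log K_0)<q<1$.

\end{document}
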